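\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=153mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\inv}{\operatorname{inv}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<-> wncyr10}{}
\DeclareSymbolFont{cyrletters}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyrletters}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title[A short proof of the Wu--Zhu theorem]{A short proof of the Wu--Zhu
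theorem on rank-two twists of the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Zhu proved that for each $m\ge0$ there are
$\gg X^{1/3}/(\log X)^6$ squarefree $k\le X$, of a prescribed shape, such
that $x^3+y^3=k$ has rank two and $3$-primary Tate--Shafarevich group
$(\Z/3\Z)^{2m}$. We give a shorter proof of the full statement which does
not use the Cassels--Tate pairing. We bound the $3$-Selmer group of the
isogenous curve directly, by applying the reciprocity law for the Brauer
group of $\Q$ to one explicit cocycle. The Galois group of the governing
field is never computed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a positive cube-free integer $k$, consider the elliptic curve
$E_k\colon x^3+y^3=kz^3$ with origin $[1:-1:0]$. Can its rank and the group
$\Sha(E_k/\Q)[3^\infty]$ be prescribed together? By a theorem of Cassels
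\cite{CasVI} the latter can be arbitrarily large, and Stewart and Top
\cite{ST} obtained many twists of rank at least two from the values of a
split sextic form. Wu and Zhu \cite{WZ} recently proved the following
theorem. The purpose of this paper is to give a simpler proof of it.

\begin{mainresult}[Wu--Zhu]\label{thm:main}
Let $m\ge0$, let $q_1,\ldots,q_{2m}$ be distinct primes congruent to $-1$
modulo $9$, and let $D$ be their product. There is a set
$\mathcal K_{2m}(D)$ of positive squarefree integers $k\equiv1\pmod9$ such
that
\[
 \operatorname{rank}E_k(\Q)=2,\qquad
 \Sha(E_k/\Q)[3^\infty]\simeq(\Z/3\Z)^{2m}
\]
for all $k\in\mathcal K_{2m}(D)$, and such that for large $X$
\[
 \#\{k\in\mathcal K_{2m}(D):k\le X\}\gg_D\frac{X^{1/3}}{(\log X)^6}.
\]
For each such $k$ the quotient $k/D$ is a product of six distinct primes
not dividing $6D$, of which two are $4$ and four are $5$ modulo $9$. The
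curves $E_k$ are pairwise nonisomorphic over $K=\Q(\sqrt{-3})$, and hence
over $\Q$.
\end{mainresult}

\subsection*{Descent on the isogenous curve}
There is a $3$-isogeny $\phi$ from $E_k$ to $A_k\colon y(y+k)=x^3$. For the
parameters we use, a first descent gives
\[
 \Sel_\phi(E_k/\Q)=W\oplus V\subset\Q^\times/\Q^{\times3},
\]
where $W$ has dimension three and comes from rational points of $A_k$, and
$V$ is spanned by the $q_i$. Both the rank and the group in
Theorem~\ref{thm:main} follow at once if no nonzero class of
$\Sel_3(A_k/\Q)$ maps into $V$.

Such a class is a pair of functions $(g,f)$ on the Galois group with
$f\in V$ and $dg=-\kappa_k\cup f$, where $\kappa_k$ is the Kummer cocycle
of $k$. For $f'\in V$ there is a function $h$, independent of $k$, with
$dh=f\cup f'$. Then
\begin{equation}\label{eq:beta}
 \beta=\kappa_k\cup h-g\cup f'
\end{equation}
is a $2$-cocycle with values in $\mu_3$, so its local invariants sum to
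zero. At the six primes dividing $k/D$ they are the values of $h$ on
Frobenius. The other invariants add up to a bilinear form in $(f,f')$ that
does not depend on $k$, and nothing more needs to be known about it. We
choose the six primes so that the total is nondegenerate, which forces
$f=0$.

Once Theorem~\ref{thm:main} is proved, a few more lines recover the
second theorem of \cite{WZ}.

\begin{mainresult}[Wu--Zhu]\label{thm:pairing}
Let $B$ be an alternating form on $V$ with values in
$\F_3\simeq\frac13\Z/\Z$. For large $X$ there are
$\gg_D X^{1/3}/(\log X)^6$ integers $k\le X$, factoring as in
Theorem~\ref{thm:main}, for which $\Sel_\phi(E_k/\Q)=W\oplus V$ as above,
the Selmer group of the dual isogeny is zero, and the Cassels--Tate
pairing restricts to $B$ on $V$.
\end{mainresult}

\subsection*{Method and relation to earlier work}
From Wu and Zhu we keep the six linear forms and the rational points
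derived from \cite{ST}, the cochains $h$, the comparison with the twist by
$D$ at the fixed primes, and the use of the theorem of Frei and Tinkov\'a
\cite{FT} to produce the primes. They compare the Cassels--Tate pairings
of $E_k$ and $E_D$ by adapting a cochain argument of Koymans and Smith
\cite[Proposition~4.1]{KS}, and then obtain the rank and $\Sha$ from the
duality properties of the pairing. The cocycle \eqref{eq:beta} replaces
both steps. Their construction of a governing field, with its Galois
group, ramification and abelian part, is replaced by an Euler
characteristic and a commutator identity. Their descent matrix and its
dual are replaced by one statement about three primes
(Lemma~\ref{lem:basis}).

Cocycles of the shape \eqref{eq:beta} represent triple Massey products,
and summing their invariants is a known route to R\'edei reciprocity. See
Kim and Morishita \cite{KM}, the generalized R\'edei symbols of \cite{KS},
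and Xu \cite[Lemma~2.1]{Xu}. Xu studies rank-zero twists over $K$, and
also uses explicit local Kummer cocycles and products of commutators. The
passage from R\'edei reciprocity to governing fields is explained by
Stevenhagen \cite{Ste} and Smith \cite{Smi}. The first and second descents
on $E_k$ go back to Selmer \cite{Selmer} and Cassels \cite{CasI}. Descent
was combined with linear patterns of primes by Koymans and Pagano
\cite{KP} and by Zywina \cite{Zyw}.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:descent} contains the first descent and
Section~\ref{sec:reciprocity} the reciprocity argument.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:count}.
Section~\ref{sec:pairing}, which is not needed for it, proves
Theorem~\ref{thm:pairing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cochains and class field theory}
We take $\overline\Q\subset\mathbb C$ and put $G=\Gal(\overline\Q/\Q)$,
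$G_K=\Gal(\overline\Q/K)$, $\zeta_N=e^{2\pi i/N}$ and $\zeta=\zeta_3$.
Define $\varepsilon\colon G\to\{\pm1\}$ by
$\sigma\zeta=\zeta^{\varepsilon(\sigma)}$. Through $\zeta\mapsto1$ we
regard $\mu_3$ as $\F_3$ with $G$ acting by $\varepsilon$, so that
$\mu_3\otimes\mu_3=\F_3$. Cube roots of rational numbers are always real.
For $n\in\Q^\times$ define $\kappa_n\colon G\to\F_3$ by
\[
 \sigma\sqrt[3]n=\zeta^{\kappa_n(\sigma)}\sqrt[3]n .
\]
This cocycle represents the cube class
$[n]\in\Q^\times/\Q^{\times3}=H^1(\Q,\mu_3)$. It depends only on $[n]$,
and $\kappa_{nn'}=\kappa_n+\kappa_{n'}$. Cochains are continuous, and for
$1$-cochains we use
\[
 du(\sigma,\tau)=u(\sigma)+\sigma u(\tau)-u(\sigma\tau),\qquad
 (u\cup u')(\sigma,\tau)=u(\sigma)\cdot\sigma u'(\tau).
\]
For a prime $\ell$, an embedding $\overline\Q\to\overline\Q_\ell$ allows us
to restrict cochains to $G_\ell=\Gal(\overline\Q_\ell/\Q_\ell)$. The
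induced map on cohomology is independent of the embedding. The real place
plays no role, since all our modules have odd order.

We quote the following standard facts.
\begin{enumerate}
\item[(F1)] The local invariants $\inv_\ell\colon H^2(\Q_\ell,\mu_3)\to\F_3$
of a class in $H^2(\Q,\mu_3)=\operatorname{Br}(\Q)[3]$ have sum zero. With
a suitable common choice of sign,
$\inv_\ell(\kappa_n\cup\chi)=v_\ell(n)\chi(\mathrm{Frob}_\ell)$ for every
unramified character $\chi\colon G_\ell\to\F_3$ \cite[Chap.~XIV]{Serre}.
\item[(F2)] Let $G_S$ be the Galois group of the maximal extension of $\Q$
unramified outside a finite set $S\supseteq\{3,\infty\}$. By Tate's Euler
characteristic formula \cite[Theorem~I.5.1]{Milne},
$\dim H^2(G_S,\F_3)=\dim H^1(G_S,\F_3)-1$.
\end{enumerate}

\subsection{The isogeny and the three-torsion}\label{sec:models}
The curve $A_k\colon y(y+k)=x^3$ has discriminant $-27k^4$. On the affine
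model $u^3+w^3=k$ of $E_k$ define
\[
 \phi\colon E_k\to A_k,\qquad (u,w)\mapsto(-uw,-u^3).
\]
This is the quotient by $(u,w)\mapsto(\zeta u,\zeta^{-1}w)$, so it is an
isogeny with kernel $\mu_3$. Over a field $F$ of characteristic zero, its
connecting homomorphism $\delta\colon A_k(F)\to F^\times/F^{\times3}$ is
therefore given by $\delta(x,y)=[y]$ for $y\ne0$ and
$\delta(0,0)=[k]^{-1}$. The group $\Sel_\phi(E_k/\Q)$ consists of the cube
classes lying in $\delta A_k(\Q_\ell)$ for all $\ell$. We have
\cite[Chap.~X]{Sil}
\begin{equation}\label{eq:sha}
 \Sha(E_k/\Q)[\phi]\simeq\frac{\Sel_\phi(E_k/\Q)}{\delta A_k(\Q)},\qquad
 \Sha(A_k/\Q)[3]\simeq\frac{\Sel_3(A_k/\Q)}{A_k(\Q)/3A_k(\Q)} .
\end{equation}

The $3$-division polynomial of $A_k$ is $3x(x^3+k^2)$. Let $\omega$ be the
automorphism $(x,y)\mapsto(\zeta^2x,y)$, and define points of order three
by
\[
 R=(-k^{2/3},k\zeta),\qquad T=\omega R-R .
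\]
Since $(\omega-1)^2=-3\omega$, the point $T$ is fixed by $\omega$. It is
thus one of the rational points $(0,0)$, $(0,-k)$, and it generates
$\phi(E_k[3])$, the kernel of the dual isogeny $\widehat\phi$. For
$\sigma\in G$,
\[
 \sigma R=\varepsilon(\sigma)\,\omega^{\kappa_k(\sigma)}R
 =\varepsilon(\sigma)\bigl(R+\kappa_k(\sigma)T\bigr).
\]
We write the cochain $\sigma\mapsto g(\sigma)T+f(\sigma)R$ as $(g,f)$,
where $g$ takes values in $\F_3$ and $f$ in $\mu_3$. By the last formula
it is a cocycle exactly when
\begin{equation}\label{eq:cocycle}
 df=0,\qquad dg=-\kappa_k\cup f .
\end{equation}
The isomorphism $A_k\to A_{kt}$, $(x,y)\mapsto(t^{2/3}x,ty)$, respects the
bases $T,R$.

A cocycle on $G_\ell$ is called \emph{Kummer} if its class comes from a
point $P\in A_k(\Q_\ell)$. A cocycle on $G$ is called \emph{Selmer} if all
its restrictions are Kummer. Up to sign, the $R$-coordinate is the map
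$\widehat\phi\colon A_k[3]\to E_k[\phi]=\mu_3$. Hence for a Kummer cocycle
the class of $f$ is $\delta(P)^{\pm1}$, and $(g,f)\mapsto f$ induces a
homomorphism
\[
 \pi\colon\Sel_3(A_k/\Q)\longrightarrow\Sel_\phi(E_k/\Q).
\]
By adding the coboundary of a multiple of $R$ we may replace $f$ by any
cohomologous cocycle.

\subsection{Primes with Frobenius conditions}
The analytic input is the same as in \cite{WZ}.

\begin{theorem}[Frei--Tinkov\'a]\label{thm:FT}
Let $H/\Q$ be a finite Galois extension whose maximal abelian subextension
lies in $\Q(\zeta_N)$, and let $\sigma_1,\ldots,\sigma_r\in G$. Let
$\psi_1,\ldots,\psi_r\colon\Z^2\to\Z$ be affine forms whose linear parts
are pairwise independent and are positive on a closed rectangle $\Omega$
of positive area. Assume that
\begin{enumerate}
\item[(i)] no prime divides all values of $\psi_1\cdots\psi_r$;
\item[(ii)] some $n\in\Z^2$ satisfies
$\sigma_j\zeta_N=\zeta_N^{\psi_j(n)}$ for all $j$.
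\end{enumerate}
Then for large $Y$ there are $\gg Y^2/(\log Y)^r$ points
$n\in Y\Omega\cap\Z^2$ at which the $\psi_j(n)$ are distinct primes,
unramified in $H$, with Frobenius conjugate to $\sigma_j|_H$.
\end{theorem}

Theorem~1.4 of \cite{FT} gives an asymptotic of order $Y^2$ for the count
with von Mangoldt weights. Our hypotheses are those of
\cite[Corollary~1.6]{FT}, and make its leading constant positive. The
weights are $O((\log Y)^r)$, and proper prime powers or equal values occur
at only $O(Y^{3/2})$ points, so the unweighted bound follows.

\section{The first descent on the Stewart--Top sextic}\label{sec:descent}

\subsection{Local conditions}

\begin{lemma}\label{lem:local}
Let $k\equiv1\pmod9$ be positive and squarefree, and let $\ell$ be a prime.
\begin{enumerate}
\item[(a)] If $\ell\nmid3k$, then $\delta A_k(\Q_\ell)$ is the group of
unit classes, and every Kummer cocycle factors through the unramified
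quotient of $G_\ell$.
\item[(b)] If $\ell\mid3k$, then $\delta A_k(\Q_\ell)$ is generated by
$[k]$. In particular it is trivial for $\ell=3$.
\item[(c)] If $\ell\mid k$ and $\ell\equiv2\pmod3$, then for each cocycle
$f\colon G_\ell\to\mu_3$ there is exactly one $g$ for which $(g,f)$ is
Kummer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a prime $\ell\ne3$ of good reduction the local conditions are the
unramified classes, and inertia acts trivially on $A_k[3]$.

(b) The points $\pm T$ give $[k]^{\pm1}$. Let $(x,y)$ be any other affine
point. Since $y(y+k)$ is a cube, it suffices to show that one of
\[
 1+k/y,\qquad 1+y/k,\qquad -y/k=1-(y+k)/k
\]
is a cube, for then $[y]$ is $1$, $[k]^{-1}$ or $[k]$, respectively. Put
$v=v_\ell$ and note that $3\mid v(y)+v(y+k)$. If $\ell\mid k$, then
$v(y)\le0$, or $v(y)\ge2$, or $v(y+k)\ge2$. The corresponding number in
the list lies in $1+\ell\Z_\ell$ and is a cube. If $\ell=3$, then $y$ and
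$y+k$ are not both units, since otherwise $y\equiv1\pmod3$ and
$x^3\equiv2\pmod9$. So $v(y)\le-3$, or $v(y)\ge3$, or $v(y+k)\ge3$. The
corresponding number lies in $1+27\Z_3$ and is again a cube.

(c) As $\ell\ne3$ and $\zeta\notin\Q_\ell$, the group
$A_k(\Q_\ell)/3A_k(\Q_\ell)$ has order $\#A_k(\Q_\ell)[3]=3$. By (b),
$\delta$ maps it isomorphically onto
$\Q_\ell^\times/\Q_\ell^{\times3}=\langle[k]\rangle$. Thus
$(g,f)\mapsto f$ is a bijection from Kummer classes to
$H^1(\Q_\ell,\mu_3)$. It is also a bijection on coboundaries, because the
coboundary of $iT+jR$ depends only on $j$ and has $R$-coordinate
$j(\varepsilon-1)$, and $\varepsilon\ne1$ on $G_\ell$. It is therefore a
bijection on cocycles.
\end{proof}

\subsection{Admissible parameters}
From now on $q_1,\ldots,q_{2m}$ and $D$ are as in Theorem~\ref{thm:main},
so $D\equiv1\pmod9$. Put $V=\langle[q_1],\ldots,[q_{2m}]\rangle$.

\begin{definition}\label{def:admissible}
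Let $a,b,N$ be positive integers with $a\equiv5$, $b\equiv4\pmod9$ and
$90D\mid N$. Put $s=DN^3a$ and
\begin{equation}\label{eq:forms}
 (p_1,\ldots,p_6)=(a,\ b,\ 2s+b,\ s-b,\ 2s-b,\ 4s-b).
\end{equation}
We call $k=Dp_1\cdots p_6$ \emph{admissible} if the $p_j$ are distinct
primes not dividing $N$, every $q_i$ is a cube modulo $p_2$ and modulo
$p_3$, the number $2$ is not a cube modulo $p_2$, and $3$ is not a cube
modulo $p_3$.
\end{definition}

The primes $p_2,p_3$ are then $4$ modulo $9$ and the other four are $-4$
modulo $9$. Hence $k$ is squarefree, factors as required in
Theorem~\ref{thm:main}, and satisfies $k\equiv4^6\equiv1\pmod9$.

\begin{lemma}\label{lem:basis}
For admissible $k$, the primes $p_4,p_5,p_6$ form a basis of
$(\Z/9p_2p_3\Z)^\times$ modulo cubes.
\end{lemma}

\begin{proof}
The quotient has dimension three. Suppose that $p_4^ip_5^jp_6^l$ is
trivial in it. Reduction modulo $9$ gives $i+j+l\equiv0\pmod3$. Modulo
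$p_2$ the three primes are $s,2s,4s$, so $j+2l\equiv0$ and hence
$i\equiv j\equiv l\pmod 3$. Modulo $p_3$ they are $3s,4s,6s$, with product
$9(2s)^3$. This is not a cube, so $i\equiv0\pmod 3$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $k$ be admissible. Then $\Sel_\phi(E_k/\Q)=W\oplus V$ for a
three-dimensional subspace $W\subseteq\delta A_k(\Q)$. Every Selmer
cocycle of the form $(g,0)$ is zero.
\end{proposition}

\begin{proof}
If $rr'(r+r')=k\rho^3\ne0$, then $(k\rho/r',kr/r')$ is a point of $A_k$
with class $[kr/r']$. Since $sp_2\cdots p_6=kN^3$, this applies to both of
the identities
\[
 p_4p_5+p_2p_6=sp_3,\qquad p_2p_3+8sp_4=p_5p_6 .
\]
Thus $\delta A_k(\Q)$ contains the classes of $k$, $p_4p_5/(p_2p_6)$ and
$p_2p_3/(8sp_4)$. Let $W$ be their span. Their valuations at $p_1,p_2,p_3$
are $(1,1,1)$, $(0,-1,0)$ and $(-1,1,1)$, which form a basis of $\F_3^3$.
So $\dim W=3$ and $W\cap V=0$.

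At a prime $\ell\equiv2\pmod3$ all units are cubes. Hence $[q_i]=[k]$ in
$\Q_{q_i}$, and $q_i$ is a cube at every other prime dividing $3k$. By
Lemma~\ref{lem:local}, $V\subseteq\Sel_\phi(E_k/\Q)$. Conversely, that
lemma shows that a class in $\Sel_\phi(E_k/\Q)$ is supported on the primes
of $k$. Multiplying by an element of $W$ and then by one of $V$, we bring
it to the form $[p_4^ip_5^jp_6^l]$. This is a unit at $3,p_2,p_3$, so it
is a cube there by Lemma~\ref{lem:local}(b). By Lemma~\ref{lem:basis} it
is trivial.

If $(g,0)$ is Selmer, then $g\colon G\to\F_3$ is a character. By
Lemma~\ref{lem:local} it is unramified outside $3k$ and vanishes on
$G_\ell$ for $\ell\mid Dp_1p_4p_5p_6$. By Kronecker--Weber it is a
character of $(\Z/9p_2p_3\Z)^\times$ vanishing at $p_4,p_5,p_6$, and
Lemma~\ref{lem:basis} gives $g=0$.
\end{proof}

\section{A reciprocity law for the fixed classes}\label{sec:reciprocity}

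\subsection{The fixed cochains}
We identify $V$ with a space of cocycles by $[n]\mapsto\kappa_n$. Let
$S=\{3,q_1,\ldots,q_{2m},\infty\}$. Since no $q_i$ is $1$ modulo $3$, every
cubic character of $G_S$ factors through $(\Z/9\Z)^\times$. So
$\dim H^1(G_S,\F_3)=1$, and $H^2(G_S,\F_3)=0$ by (F2). For $f,f'\in V$ the
cocycle $f\cup f'$ is therefore a coboundary on $G_S$. Choosing primitives
for pairs of basis vectors, we obtain functions
$h_{f,f'}\colon G_S\to\F_3$, bilinear in $(f,f')$, with
$dh_{f,f'}=f\cup f'$. Viewed as functions on $G$, they satisfy
\begin{equation}\label{eq:h}
 h_{f,f'}(\sigma\tau)=h_{f,f'}(\sigma)+h_{f,f'}(\tau)
 -\varepsilon(\sigma)f(\sigma)f'(\tau).
\end{equation}
For $\sigma\in G$ let $\mathbf h(\sigma)$ be the bilinear form
$(f,f')\mapsto h_{f,f'}(\sigma)$ on $V$. Fix any finite Galois extension
$H/\Q$ containing $\zeta_9$, $\sqrt[3]2$, $\sqrt[3]3$ and the
$\sqrt[3]{q_i}$, such that $\mathbf h$ factors through $\Gal(H/\Q)$.

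\subsection{The sum of local invariants}

\begin{proposition}\label{prop:reciprocity}
There is a bilinear form $C$ on $V$, independent of $k$, with the
following property. Let $k$ be admissible. Suppose that each $p_j$ is
unramified in $H$, with Frobenius conjugate to $\sigma_j|_H$, where
$\sigma_j\in G$ fixes all the $\sqrt[3]{q_i}$. Put
\begin{equation}\label{eq:Bk}
 B_k=C+\sum_{j=1}^6\mathbf h(\sigma_j).
\end{equation}
If $(g,f)$ is a Selmer cocycle for $A_k$ with $f\in V$, then
$B_k(f,f')=0$ for all $f'\in V$.
\end{proposition}

\begin{proof}
Put $h=h_{f,f'}$ and $\beta=\kappa_k\cup h-g\cup f'$. By
\eqref{eq:cocycle},
\[
 d\beta=-\kappa_k\cup f\cup f'+\kappa_k\cup f\cup f'=0,
\]
so (F1) gives $\sum_\ell\inv_\ell\beta=0$. We evaluate each term with a
convenient embedding $\overline\Q\to\overline\Q_\ell$, using about $g$
only that $(g,f)$ is Kummer on $G_\ell$. Write $k=Dt$.

\emph{The primes $\ell\nmid3k$.} All of $\varepsilon,\kappa_k,h,g,f'$
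factor through the unramified quotient $\widehat\Z$ of $G_\ell$; for $g$
this is Lemma~\ref{lem:local}(a). Since $H^2(\widehat\Z,\mu_3)=0$, the
invariant is zero.

\emph{The prime $3$.} The numbers $q_1,\ldots,q_{2m},t$ are cubes in
$\Q_3$. Their real cube roots generate a field of degree $3^{2m+1}$, so
some embedding sends all these roots into $\Q_3$. Then $\kappa_k$ and $f'$
vanish on $G_3$, and so does $\beta$.

\emph{The primes $p_j$.} Take an embedding for which Frobenius acts on $H$
as $\sigma_j$. Then $f$ and $f'$ vanish on $G_{p_j}$. On this group $h$ is
an unramified character, by \eqref{eq:h}, and $\beta=\kappa_k\cup h$. By
(F1) the invariant is $h(\sigma_j)$.

\emph{The primes $q\mid D$.} Fix an embedding
$\iota_q\colon H\to\overline\Q_q$ independently of $k$. It determines the
restrictions to $G_q$ of $\varepsilon,\kappa_D,f,f',h$, and the basis
$T,R$ of $A_D(\overline\Q_q)[3]$. By Lemma~\ref{lem:local}(c) there is a
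unique function $\lambda_q(f)$ on $G_q$ such that $(\lambda_q(f),f)$ is
Kummer for $A_D$. By uniqueness $\lambda_q$ is linear. Hence
\[
 C_q(f,f')=\inv_q\bigl(\kappa_D\cup h_{f,f'}-\lambda_q(f)\cup f'\bigr)
\]
is a bilinear form on $V$ that does not involve $k$. (The argument of
$\inv_q$ is a cocycle for the same reason as $\beta$.)

Now $t$ is a unit at $q$, hence a cube in $\Q_q$. It is not a cube in $H$,
since $p_1$ is unramified there. So $\iota_q$ extends to an embedding of
$\overline\Q$ that sends $\sqrt[3]t$ into $\Q_q$. With this embedding
$\kappa_k=\kappa_D$ on $G_q$, and the isomorphism $A_D\to A_k$ of
Section~\ref{sec:models} is defined over $\Q_q$. As it respects the bases,
$(g,f)$ is Kummer for $A_D$ as well. Therefore $g=\lambda_q(f)$ on $G_q$,
and $\inv_q\beta=C_q(f,f')$.

With $C=\sum_{q\mid D}C_q$ we obtain
$0=\sum_\ell\inv_\ell\beta=B_k(f,f')$.
\end{proof}

\section{Choosing the primes and counting twists}\label{sec:count}

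\subsection{Varying the form}

\begin{proposition}\label{prop:count}
There is a bilinear form $B_0$ on $V$ with the following property. For
every alternating form $Z$ on $V$ and all large $X$, there are
$\gg_D X^{1/3}/(\log X)^6$ admissible $k\le X$ that satisfy the hypothesis
of Proposition~\ref{prop:reciprocity} with $B_k=B_0+Z$.
\end{proposition}

\begin{proof}
The elements $\zeta,2,3,q_1,\ldots,q_{2m}$ are independent in
$K^\times/K^{\times3}$, by valuations and because $\zeta_9\notin K$. Kummer
theory gives $\gamma\in G_K$ that sends $\zeta_9$ to $\zeta_9^4$, moves
$\sqrt[3]2$ and $\sqrt[3]3$, and fixes every $\sqrt[3]{q_i}$. It also
gives $\tau_1,\ldots,\tau_{2m}\in G_K$ with
$\kappa_{q_i}(\tau_j)$ equal to $1$ for $i=j$ and to $0$ otherwise.

An element $z$ of the commutator subgroup $[G_K,G_K]$ fixes all roots of
unity and all cube roots of rational numbers. By \eqref{eq:h},
$\mathbf h(z\sigma)=\mathbf h(z)+\mathbf h(\sigma)$ for all $\sigma\in G$.
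For the commutator $z_{ij}$ defined by $\tau_j\tau_i=z_{ij}\tau_i\tau_j$ we
get
\[
 h_{f,f'}(z_{ij})=h_{f,f'}(\tau_j\tau_i)-h_{f,f'}(\tau_i\tau_j)
 =f(\tau_i)f'(\tau_j)-f(\tau_j)f'(\tau_i).
\]
These forms span the alternating forms on $V$, so $Z=\mathbf h(z)$ for
some $z\in[G_K,G_K]$. Let $c$ be complex conjugation and take
\[
 \sigma_2=z\gamma,\qquad\sigma_3=\gamma,\qquad
 \sigma_1=\sigma_4=\sigma_5=\sigma_6=c\gamma .
\]
All six elements fix the $\sqrt[3]{q_i}$. The form \eqref{eq:Bk} is then
$B_0+Z$, where $B_0=C+2\mathbf h(\gamma)+4\mathbf h(c\gamma)$.

Choose a positive multiple $N$ of $90D$ such that $\Q(\zeta_N)$ contains
the maximal abelian subextension of $H$. Write $\gamma\zeta_N=\zeta_N^e$,
so that $e\equiv4\pmod9$. Substituting
\[
 a=-e+Nn_1,\qquad b=e+Nn_2
\]
in \eqref{eq:forms} gives six affine forms in $(n_1,n_2)$. Their linear
parts are pairwise independent and are positive on
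$\Omega=[3,4]\times[1,2]$. Modulo $N$, the forms $p_2,p_3$ are identically
$e$ and the other four are identically $-e$. This gives condition (ii) of
Theorem~\ref{thm:FT}, and condition (i) at the primes dividing $N$. Any
other prime $\ell$ is at least $7$, and we may choose $(n_1,n_2)$ with
$s\equiv1$ and $b\not\equiv0,-2,1,2,4\pmod\ell$.

Theorem~\ref{thm:FT} now gives $\gg_D Y^2/(\log Y)^6$ points of $Y\Omega$
at which the $p_j$ are distinct primes with Frobenius conjugate to
$\sigma_j|_H$. The elements $\sigma_2,\sigma_3$ fix the $\sqrt[3]{q_i}$,
and they fix no root of $x^3-2$ or $x^3-3$. So each resulting $k$ is
admissible. It satisfies $k\ll_D Y^6$, and it arises from at most $30$
points, since $a$ and $b$ are among the six prime factors of $k/D$. Take
$Y$ to be a small constant multiple of $X^{1/6}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
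For $u=(u_1,\ldots,u_m)$ let $Z_u$ be the alternating form whose matrix in
the basis $[q_i]$ is block diagonal with blocks
$\left(\begin{smallmatrix}0&u_i\\-u_i&0\end{smallmatrix}\right)$. The
polynomial $\det(B_0+Z_u)$ has degree at most two in each $u_i$, and its
coefficient of $u_1^2\cdots u_m^2$ is $1$. A nonzero polynomial of degree
less than three in each variable cannot vanish on all of $\F_3^m$ (see
\cite[Lemma~2.1]{Alon}). So $B_0+Z$ is nondegenerate for some $Z=Z_u$; for
$m=0$ there is nothing to choose. Let $\mathcal K_{2m}(D)$ be the set of
parameters that Proposition~\ref{prop:count} provides for this $Z$. It has
the required size, and its members factor as required.

Let $k\in\mathcal K_{2m}(D)$. A class of $\Sel_3(A_k/\Q)$ whose image under
$\pi$ lies in $V$ has a representative $(g,f)$ with $f\in V$. Since $B_k$
is nondegenerate, Proposition~\ref{prop:reciprocity} gives $f=0$, and then
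Proposition~\ref{prop:descent} gives $g=0$. Thus $\Sel_3(A_k/\Q)$ injects
into $(W\oplus V)/V$, and
\[
 3=\dim W\le\dim\delta A_k(\Q)\le\dim A_k(\Q)/3A_k(\Q)
 \le\dim\Sel_3(A_k/\Q)\le3 .
\]
Equality holds throughout. As $A_k(\Q)[3]=\langle T\rangle$, the isogenous
curves $A_k$ and $E_k$ have rank two. Moreover $\delta A_k(\Q)=W$, and
$\Sha(A_k/\Q)[3]=0$ by \eqref{eq:sha}. So $\Sha(A_k/\Q)[3^\infty]=0$, and
$\phi$ kills $\Sha(E_k/\Q)[3^\infty]$. Using \eqref{eq:sha} again,
\[
 \Sha(E_k/\Q)[3^\infty]=\Sha(E_k/\Q)[\phi]\simeq(W\oplus V)/W
 \simeq(\Z/3\Z)^{2m}.
\]

It remains to separate the curves. A Weierstrass model of $E_k$ is
$y^2=x^3-432k^2$, so $E_k\simeq E_{k'}$ over $K$ implies
$(k/k')^2\in K^{\times6}$. Taking norms shows that $(k/k')^4$ is a
rational cube, which for positive squarefree $k,k'$ means $k=k'$.
\end{proof}

\section{The Cassels--Tate pairing}\label{sec:pairing}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
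Let $k$ be as in Proposition~\ref{prop:reciprocity}. An element of
$\Sel_{\widehat\phi}(A_k/\Q)$ is a character $g$ for which $(g,0)$ is
Selmer, so Proposition~\ref{prop:descent} gives both assertions about
Selmer groups.

In our coordinates, the definition of the pairing in
\cite[Lemma~1.1 and Definition~1.2]{vBF} reads as follows. For $f,f'\in V$
there are a cocycle $(g,f)$ on $G$, not necessarily Selmer, and Kummer
cocycles $(g_\ell,f)$ on the groups $G_\ell$, and
\[
 \langle f,f'\rangle=\eta\sum_\ell\inv_\ell\bigl((g-g_\ell)\cup f'\bigr).
\]
The sign $\eta$ depends only on conventions and on the Weil pairing of $T$
and $R$, so it is independent of $k$. Let $\beta$ and $\beta_\ell$ be the
cocycles \eqref{eq:beta} formed with $g$ and with $g_\ell$. Then
$(g-g_\ell)\cup f'=\beta_\ell-\beta$ on $G_\ell$. The invariants of $\beta$
sum to zero by (F1). Those of the $\beta_\ell$ sum to $B_k(f,f')$, by the
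four local computations in the proof of
Proposition~\ref{prop:reciprocity}. So the pairing on $V$ is $\eta B_k$.

The pairing is alternating \cite{CasIV}, so the case $Z=0$ of
Proposition~\ref{prop:count} shows that $B_0$ is alternating. Apply that
proposition once more with $Z=\eta B-B_0$.
\end{proof}

\end{document}
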